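\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\fm}{\mathfrak m}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Fil}{\mathrm{Fil}}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Poisson cohomology for arbitrary potentials]
{Poisson cohomology of weighted polynomial rings in dimension three with an arbitrary potential}
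\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the Hilbert series of all Poisson cohomology groups of $\C[x,y,z]$ for the Jacobian bracket of any weighted homogeneous potential $\Omega$. The degree and the singularities of $\Omega$ are unrestricted, and repeated factors are allowed. The answer is given in terms of the Milnor fibre. For any nonconstant polynomial $\Omega$, homogeneous or not, all ozone derivations are Hamiltonian exactly when the general fibre of $\Omega$ is connected and has first Betti number zero. In the homogeneous case the torsion of the third cohomology is killed by $\Omega^2$, and the same argument proves the $E_3$-degeneration conjecture of Dimca and Sticlaru for plane curves. We also answer two questions of Huang, Tang, Wang and Zhang.
\end{abstract}

\maketitle

\section*{Introduction}

A unimodular Poisson bracket on $\C[x,y,z]$ is the Jacobian bracket of a polynomial $\Omega$, its potential. Van den Bergh \cite{VdB} computed the Poisson (co)homology for smooth cubics, and Pichereau \cite{Pi} did so for all weighted homogeneous potentials with an isolated singularity. Non-isolated singularities have been treated in special families. A quadratic bracket of this kind is studied in \cite{BP}, and the irreducible cubics in \cite{TWZ}.

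The closest earlier result is due to Huang, Tang, Wang and Zhang \cite[Theorem 0.6]{HTWZ}. They allow arbitrary positive weights but require $\deg\Omega=\deg x+\deg y+\deg z$. They classify such potentials and compute the cohomology for the irreducible ones that are \emph{balanced}, that is, involve all three variables in every graded coordinate system. They show that these are exactly the potentials for which every ozone derivation is Hamiltonian. Their Theorem 6.8 allows other degrees, but takes this property, and the existence of an Euler-like Poisson derivation, as hypotheses.

Here we remove all of these restrictions. No classification is used.

\subsection{General setup}
We work over $\C$. Poisson cohomology commutes with field extension, so the Lefschetz principle carries the results to any algebraically closed field of characteristic zero. The degree of $f$ is $|f|$, and the Hilbert series of a graded space $L$ is $h_L(t)$.

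\begin{hypothesis}\label{hyp}\
\begin{enumerate}
\item $A=\C[x,y,z]$ is graded by positive integer weights $a\le b\le c$. Put $s=a+b+c$ and $\fm=(x,y,z)$.
\item $\Omega\in A$ is homogeneous of degree $n>0$, and $A=A_\Omega$ carries the bracket $\{f,g\}=\det\partial(f,g,\Omega)/\partial(x,y,z)$. This bracket raises degrees by $w=n-s$.
\item $\Omega=\chi^m$ with $m$ maximal, and $\chi=f_1^{k_1}\cdots f_r^{k_r}$ is the prime factorization. Put $\chi_0=f_1\cdots f_r$, $\nu=|\chi|$ and $\nu_0=|\chi_0|$.
\item $F=\{\chi=1\}\subset\C^3$. A $\nu$-th root of unity $\zeta$ acts on $F$ by $(\zeta^ax,\zeta^by,\zeta^cz)$, and $H^i(F)_q\subset H^i(F,\C)$ is the subspace on which each $\zeta$ acts by $\zeta^q$.
\end{enumerate}
\end{hypothesis}

Let $Z$ be the Poisson center. Let $Pd\supseteq Od\supseteq Hd$ be the spaces of Poisson, ozone and Hamiltonian derivations, where a Poisson derivation is \emph{ozone} if it kills $Z$. Following \cite{TWZ}, $A$ is \emph{$H$-ozone} if $Od=Hd$.

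\subsection{Poisson cohomologies}
The answer depends on a polynomial $P(t)$ and a number $\varepsilon$. Let $\Fil$ be Deligne's Hodge filtration. For $0<q<\nu$ put
\[
\ell_q=\dim H^1(F)_q,\qquad e_q=\dim\Fil^1H^1(F)_q,\qquad g_q=\prod_i f_i^{\lceil qk_i/\nu\rceil}.
\]
Let $\cJ_q\subseteq A$ be the multiplier ideal of the $\mathbb Q$-divisor $\Div(g_q)-\frac q\nu\Div(\chi)$. Set
\[
I_q=\cJ_q+(g_q/\chi_0),\qquad \kappa_q=\dim\Ext^2_A(A/I_q,A)_{q-|g_q|},
\]
\[
P(t)=(r-1)t^\nu+\sum_{q=1}^{\nu-1}\Big((e_q+\kappa_q)\,t^q+(\ell_q-e_q-\kappa_q)\,t^{q+\nu}\Big).
\]
Define $\varepsilon$ by the first of the following cases that applies:
\begin{itemize}
\item $\varepsilon=-1$ if $\Omega\notin\fm^2$;
\item $\varepsilon=0$ if $w=0$, or if some derivation of degree zero with nonzero divergence kills $\Omega$;
\item $\varepsilon=1$ if the symplectic form of the leaf $F$ is exact;
\item $\varepsilon=\infty$ otherwise, with the convention $t^\infty=0$.
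\end{itemize}
Finally, put
\[
J(t)=\frac{(1-t^{n-a})(1-t^{n-b})(1-t^{n-c})}{(1-t^a)(1-t^b)(1-t^c)},\qquad
R(t)=\frac{t^{2w}}{1-t^n}-\frac{t^{2w}}{1-t^\nu},
\]
\[
U(t)=t^{-s}\left(\frac{P(t)-t^\nu+t^n}{1-t^\nu}+(t^{\nu_0}-t^n)\,h_A(t)\right).
\]

\begin{theorem}\label{thmA}
Assume Hypothesis \ref{hyp}. Then $Z=\C[\chi]$, and the following hold.
\begin{enumerate}
\item As a graded $Z$-module, $Od/Hd$ is the direct sum of the torsion module $T=\big(\chi_0A/(\Omega A+\chi Z)\big)[s]$ and a free module of rank $\dim H^1(F)$ whose generators are counted by $t^{-s}P(t)$. Its Hilbert series is $U(t)$.
\item $PH^1(A)$ is the direct sum of $Od/Hd$ and, if $\varepsilon\neq\infty$, a free $Z$-module on one generator of degree $\varepsilon\nu$.
\item The Hilbert series of the Poisson cohomology groups are
\begin{align*}
h_{PH^0}(t)&=\frac1{1-t^\nu},\qquad\qquad h_{PH^1}(t)=\frac{t^{\varepsilon\nu}}{1-t^\nu}+U(t),\\
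h_{PH^2}(t)&=t^{-s}\Big(\frac{J(t)}{1-t^n}-1\Big)+R(t)+U(t)+t^w\big(h_{PH^1}(t)-h_{PH^0}(t)\big),\\
h_{PH^3}(t)&=t^{-s}\frac{J(t)}{1-t^n}+R(t)+t^wU(t).
\end{align*}
\item If $\Omega$ is square-free, then $T=0$, $R(t)=0$, and
\[
U(t)=\frac{t^{-s}}{1-t^n}\Big((r-1)t^n+\sum_{q=1}^{n-1}e_q\,(t^q+t^{2n-q})\Big).
\]
\end{enumerate}
\end{theorem}

As a by-product, Corollary \ref{cor:rgt} gives a closed formula for the rigidity $rgt(A_\Omega)$, which is tabulated case by case in \cite{HTWZ}.

\subsection{$H$-ozoneness}
The next theorem extends the equivalences of \cite[Theorem 0.6]{HTWZ} from brackets of degree zero to brackets of every degree. The notion of $uPH^2$-vacancy is recalled in Section \ref{sec1}.

\begin{theorem}\label{thmB}
Let $A$ be as in Hypothesis \ref{hyp}(1), with any nonzero Poisson bracket that is homogeneous of degree $w\in\mathbb Z$. Put $n=w+s$. The following are equivalent.
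\begin{enumerate}
\item $A$ is $H$-ozone.
\item Every homogeneous ozone derivation of degree at most $\max(w,0)$ is Hamiltonian.
\item $A=A_\Omega$ for an irreducible homogeneous $\Omega$ with $H^1(F)=0$.
\item $A$ is unimodular and $uPH^2$-vacant.
\item $A$ is unimodular and $h_{PH^3}(t)=t^{-s}J(t)/(1-t^n)$.
\item $A$ is unimodular and $h_{PH^2}(t)=t^{-s}\big(J(t)/(1-t^n)-1\big)+t^w\big(h_{PH^1}(t)-h_{PH^0}(t)\big)$.
\end{enumerate}
\end{theorem}

For $w\ge0$, condition (2) says that there is no nonzero ozone derivation of degree at most $w$. For weights $(1,1,1)$, condition (3) says that the curve $\Omega=0$ is reduced and irreducible with trivial Alexander polynomial. The topological criterion needs no grading at all.

\begin{theorem}\label{thmC}
Let $\Omega\in\C[x,y,z]$ be any nonconstant polynomial. Then $A_\Omega$ is $H$-ozone if and only if the general fibre of $\Omega\colon\C^3\to\C$ is connected and has first Betti number zero.
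\end{theorem}

\subsection{Torsion}
The group $PH^3(A_\Omega)$ is the Brieskorn module of $\Omega$. Some power of $\Omega$ kills its torsion; see \cite[Theorem 1]{BaS}. We find the optimal exponent.

\begin{theorem}\label{thmD}
Assume Hypothesis \ref{hyp}. The torsion of the $Z$-module $PH^3(A)$ is killed by $\chi\Omega$, and hence by $\Omega^2$. The quotient by the torsion is free, with $\dim H^2(F)_q$ generators in degrees congruent to $q-2s$ modulo $\nu$.
\end{theorem}

The proof also gives the following, which is Conjecture 2.5 of Dimca and Sticlaru \cite{DSt1}. For curves with only weighted homogeneous singularities, M.~Saito \cite{Sa1} proved degeneration at $E_2$. We know of no earlier proof in general.

\begin{corollary}\label{corE}
The pole order spectral sequence of every reduced plane curve degenerates at $E_3$.
\end{corollary}

\subsection{Two questions}
The last theorem answers Questions 5.12 and 6.10 of \cite{HTWZ} affirmatively. We recall $K_1$-sealedness in Section \ref{sec5}.

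\begin{theorem}\label{thmF}
Assume Hypothesis \ref{hyp} with $w=0$.
\begin{enumerate}
\item $\Omega$ is $K_1$-sealed if and only if $A_\Omega$ is $H$-ozone.
\item Let $\Omega$ be irreducible, and let $C\subset\mathbb P(a,b,c)$ be the curve $\Omega=0$. Then $PH^3(A)$ modulo torsion has exactly $\dim H^1(C)$ generators over $\C[\Omega]$ in degrees divisible by $n$. This number is $2$ for a smooth elliptic curve, $1$ for a rational curve with one node, and $0$ for a cuspidal rational curve.
\end{enumerate}
\end{theorem}

Several ingredients come from singularity theory. For square-free $\Omega$ and weights $(1,1,1)$, the relation between divergence-free Jacobian syzygies and the Hodge filtration on $H^1(F)$ is due to Dimca and Sticlaru \cite[Proposition 2.2 and Corollary 2.4]{DSt2}. Propositions \ref{prop:hodge} and \ref{prop:sym} extend it to arbitrary weights and multiplicities, using the method of cyclic covers of Zariski, Libgober \cite{Li} and Esnault \cite{Es}. The freeness of Brieskorn modules modulo torsion, and their rank, are known from \cite{BaS}. The torsion-freeness step in Theorem \ref{thmC} is a case of a theorem of Bonnet \cite{Bo}. We do not determine the full $Z$-module structure of $PH^2$ and $PH^3$.

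Table \ref{tab} lists examples with weights $(1,1,1)$ that show the results to be sharp.

\begin{table}[ht]
\caption{Examples}\label{tab}
\begin{tabular}{|l|c|l|c|}\hline
$\Omega$ & $H$-ozone & Feature & Example\\ \hline
$x^4y(x+y)$ & no & $\kappa_2\ne0$ & \ref{ex:kappa}\\
sextic, six cusps on a conic & no & irreducible and balanced & \ref{ex:zar}\\
sextic, six cusps not on a conic & yes & same local singularities & \ref{ex:zar}\\
$x^5+x^3y^2+y^4z$ & yes & $\varepsilon=1$, exponent $2$, not $K_1$-sealed & \ref{ex:quintic}\\ \hline
\end{tabular}
\end{table}

Section \ref{sec1} sets up the complexes. Section \ref{sec2} computes the ozone derivations. Theorems \ref{thmA} and \ref{thmD} are proved in Section \ref{sec3}, Theorems \ref{thmB} and \ref{thmC} in Section \ref{sec4}, and Theorem \ref{thmF} in Section \ref{sec5}.

\section{Preliminaries}\label{sec1}

\subsection{The Poisson complex}
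Let $\Lambda^i$ be the module of polynomial $i$-forms, and let $\vol=dx\wedge dy\wedge dz$. Contraction with $\vol$ identifies derivations with $\Lambda^2$ and biderivations with $\Lambda^1$. For a derivation $\eta$ we have $d\eta=\divv(\eta)\vol$ and $d\Omega\wedge\eta=\eta(\Omega)\vol$. We identify $g\,\partial_x\wedge\partial_y\wedge\partial_z$ with $g\,\vol$. The Poisson cochain complex becomes $A\to\Lambda^2\to\Lambda^1\to\Lambda^3$, with
\begin{equation}\label{eq:complex}
\delta^0g=dg\wedge d\Omega,\qquad \delta^1\eta=\divv(\eta)\,d\Omega-d(\eta(\Omega)),\qquad \delta^2\alpha=-d\Omega\wedge d\alpha;
\end{equation}
see \cite[\S1.3]{HTWZ}. This holds for every nonconstant $\Omega$. The center $Z=\ker\delta^0$ is algebraic over $\C[\Omega]$, so a derivation kills $Z$ as soon as it kills $\Omega$. Hence
\[
Od=\{\eta\in\Lambda^2\mid d\eta=0,\ d\Omega\wedge\eta=0\},\qquad Hd=dA\wedge d\Omega .
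\]
As in \cite{HTWZ}, put $uPH^2=\ker\delta^2/(dA+A\,d\Omega)$, and call $A_\Omega$ \emph{$uPH^2$-vacant} if this group is zero. By the Poincar\'e lemma, $d$ induces an isomorphism of vector spaces
\begin{equation}\label{eq:uph}
uPH^2\cong Od/Hd .
\end{equation}

From now until the end of Section \ref{sec3} we assume Hypothesis \ref{hyp}. Forms are graded by $|dx|=a$, $|dy|=b$, $|dz|=c$. A derivation or biderivation of degree $j$ has \emph{form degree} $j+s$, and a triderivation of degree $j$ has form degree $j+2s$. Let $E$ be the Euler derivation and $\iota_E$ contraction with it.

\begin{lemma}\label{lem:center}
$Z=\C[\chi]$.
\end{lemma}

\begin{proof}
Let $g\in Z$ be nonzero and homogeneous. Contracting $dg\wedge d\chi=0$ with $E$ gives $|g|\,g\,d\chi=\nu\chi\,dg$. So $g^\nu$ is a scalar multiple of $\chi^{|g|}$. Since $\gcd(k_1,\dots,k_r)=1$, $g$ is a scalar multiple of a power of $\chi$.
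\end{proof}

\subsection{The Milnor fibre}
Let $M=\{\chi\ne0\}\subset\C^3$ and $\Lambda_M^\bullet=\Lambda^\bullet[\chi^{-1}]$. For $q\in\mathbb Z$ put
\[
\nabla_q=d-\frac q\nu\,\frac{d\chi}\chi\wedge .
\]
Writing $L_E$ for the Lie derivative, we have
\begin{equation}\label{eq:cartan}
\nabla_q\iota_E+\iota_E\nabla_q=L_E-q,\qquad \nabla_q(\chi\beta)=\chi\nabla_{q-\nu}\beta .
\end{equation}
Call a form \emph{basic} if $\iota_E$ kills it. The action map $\widetilde M:=\C^*\times F\to M$ is an \'etale cover with group $\mu_\nu$. If $\tau$ is the coordinate on $\C^*$, then $\chi$ pulls back to $\tau^\nu$, and a basic form $\beta$ of degree $q$ pulls back to $\tau^q\beta|_F$. So restriction to $F$ identifies the complex of basic forms of degree $q$, with differential $\nabla_q$, with the $\zeta^q$-eigenspace of the algebraic de Rham complex of $F$. Its cohomology is $H^\bullet(F)_q$.

The group $H^1(M)$ has basis $df_i/f_i$. Therefore $\dim H^1(F)_0=r-1$. Also, $\iota_E\vol|_F$ is a nonzero multiple of the symplectic form of $F$.

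\subsection{Logarithmic forms}
Let $\Sigma$ be the union of the origin and the singular locus of $\chi_0=0$, and let $W=\C^3\setminus\Sigma$. Fix a $\C^*$-equivariant projective log resolution $\pi\colon X\to\C^3$ of $\chi$ that is an isomorphism over $W$. Write $D=\Div_X(\chi)=\sum N_jD_j$. For an integral divisor $B=\sum B_jD_j$ consider the complex
\[
K(B)=\big(\Lambda_X^\bullet(\log D)(-B),\ \nabla_q\big).
\]
The following comparison is standard \cite[\S2]{EV}.

\begin{lemma}\label{lem:comp}
Let $M\subseteq X'\subseteq X$ be open. Suppose that $B_j-qN_j/\nu$ is not a positive integer for any $D_j$ meeting $X'$. Then $\mathbb H^i(X',K(B))=H^i(\Lambda_M^\bullet,\nabla_q)$ for all $i$.
\end{lemma}

\begin{proof}
Choose local coordinates adapted to $D$, with $D_j=\{u=0\}$, and let $\iota$ be contraction with $u\partial_u$. On $K(B-D_j)/K(B)$, the operator $\nabla_q\iota+\iota\nabla_q$ is the nonzero scalar $B_j-1-qN_j/\nu$. So this quotient is exact. Iterate, pass to the limit, and use that $M$ is affine.
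\end{proof}

In this situation the Hodge spectral sequence of $K(B)$ gives an edge map
\[
\rho_{X',B}\colon H^1(\Lambda_M^\bullet,\nabla_q)\longrightarrow H^1(X',\cO(-B)).
\]
Its kernel consists of the classes of closed sections of $\Lambda^1_X(\log D)(-B)$ over $X'$. These maps are compatible with shrinking $X'$ and with decreasing $B$.

\begin{lemma}\label{lem:log}
Let $q\geq0$. Let $\mathcal L$ be the graded space of all $\beta\in\Lambda^1_M$ such that $\chi\beta$ and $d\chi\wedge\beta$ are polynomial forms.
\begin{enumerate}
\item Every class in $H^1(\Lambda_M^\bullet,\nabla_q)$ has a representative in $\mathcal L$.
\item A polynomial $2$-form that lies in $\nabla_q\Lambda^1_M$ lies in $\nabla_q\mathcal L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lemma \ref{lem:comp} applies with $X'=X$ and $B=0$. In the Hodge spectral sequence, $E_1^{0,1}=H^1(X,\cO_X)=0$. Hence $E_2^{1,0}=\mathbb H^1$, and $E_2^{2,0}$ injects into $\mathbb H^2$. This proves both statements with $H^0(X,\Lambda^1_X(\log D))$ in place of $\mathcal L$. For $\beta$ in this space, $\beta$ and $(d\chi/\chi)\wedge\beta$ have at most simple poles along $\chi_0=0$ on $W$. Since $\Sigma$ has codimension at least two, $\beta\in\mathcal L$.
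\end{proof}

\section{Ozone derivations}\label{sec2}

For $\eta\in Od$ of form degree $q\ge1$ put $\alpha=\iota_E\eta$. Then $d\alpha=q\eta$. Contracting $d\chi\wedge\eta=0$ with $E$ gives $\nu\chi\eta=d\chi\wedge\alpha$. So $\nabla_q\alpha=0$, and we may define
\[
\varphi_q(\eta)=[\alpha|_F]\in H^1(F)_q,\qquad P_q=\operatorname{im}\varphi_q .
\]
Since $\varphi_{q+\nu}(\chi\eta)=\varphi_q(\eta)$, we have $P_q\subseteq P_{q+\nu}$.

\begin{proposition}\label{prop:oz}\
\begin{enumerate}
\item $P_q$ consists of the classes $[\alpha|_F]$ with $\alpha\in\Lambda^1$ of degree $q$ and $\nabla_q\alpha=0$.
\item $P_q=H^1(F)_q$ for $q\ge\nu$.
\item $\bigoplus_q\ker\varphi_q=\{dG\wedge d\chi/\chi\mid G\in\chi_0A\}$. This module contains $Hd$, and the quotient is isomorphic to $T$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) One inclusion was shown above. If $\nabla_q\alpha=0$, then $\eta=d\alpha=\frac q\nu\frac{d\chi}\chi\wedge\alpha$ is ozone. Moreover $\iota_E\eta=q\alpha-d\iota_E\alpha$, so $\varphi_q(\eta)=q[\alpha|_F]$.

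(2) By Lemma \ref{lem:log}(1), a class in $H^1(F)_q=H^1(F)_{q-\nu}$ is the restriction of a $\nabla_{q-\nu}$-closed form $\beta\in\mathcal L$ of degree $q-\nu$. Apply (1) to $\alpha=\chi\beta$.

(3) Suppose $\eta\neq0$ and $\varphi_q(\eta)=0$. Then $\iota_E\eta=\nabla_qG$ for some $G\in A[\chi^{-1}]$ of degree $q$. Let $j$ be the order of $G$ along $f_i=0$. At the generic point of this surface,
\[
\nabla_qG=G\Big(\big(j-\tfrac{qk_i}\nu\big)\frac{df_i}{f_i}+\text{a regular form}\Big).
\]
This has a pole if $j\le0$. So $G\in\chi_0A$, and $\eta=\frac1qd\nabla_qG=-\frac1\nu\,dG\wedge d\chi/\chi$.

Conversely, let $G\in\chi_0A$ have degree $q$. Then $dG\wedge d\chi/\chi$ is regular at the generic point of each $f_i=0$, hence polynomial. It is ozone, and its contraction with $E$ is $-\nu\nabla_qG$, which is exact on $F$.

The map $G\mapsto dG\wedge d\chi/\chi$ is $Z$-linear on $\chi_0A$. Its kernel is $\chi Z$ by Lemma \ref{lem:center}, and it maps $\Omega A$ onto $Hd$.
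\end{proof}

It remains to find $P_q$ for $0<q<\nu$.

\begin{proposition}\label{prop:hodge}
For $0<q<\nu$, the space $P_q$ contains $\Fil^1H^1(F)_q$, and the quotient is isomorphic to $\Ext^2_A(A/I_q,A)_{q-|g_q|}$. Thus $\dim P_q=e_q+\kappa_q$.
\end{proposition}

\begin{proof}
Write $g=g_q$, $\cJ=\cJ_q$, $B=\lceil qD/\nu\rceil$ and $X^\circ=\pi^{-1}(\C^3\setminus0)$.

\smallskip\noindent\textbf{Step 1: $P_q$ is the kernel of an edge map.}
A nonzero $\nabla_q$-closed function would be a multiple of $\chi^{q/\nu}$, which is not a rational function. By \eqref{eq:cartan}, it follows that every closed $1$-form of degree $q$ is basic, and that $H^1(\Lambda^\bullet_M,\nabla_q)=H^1(F)_q$.

Let $D_0=\Div(\chi_0)$ on $W$. The closed sections of $\Lambda^1_W(\log D_0)(-D_0)$ are exactly the $\nabla_q$-closed polynomial forms. Indeed, such a section is regular on $W$ and so is polynomial. Conversely, if $\alpha$ is polynomial and closed, then $(d\chi/\chi)\wedge\alpha$ is regular. So near $f_i=0$ in $W$, the form $\alpha$ is a combination of $df_i$ and $f_i$ times a regular form. By Proposition \ref{prop:oz}(1),
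\[
P_q=\ker\rho_{W,D_0}.
\]
On $W$ we have $B=\Div(g)\ge D_0$. So $\rho_{W,D_0}$ factors as
\begin{equation}\label{eq:factor}
H^1(F)_q\xrightarrow{\ \rho_{X^\circ,B}\ }H^1(X^\circ,\cO(-B))_q\longrightarrow H^1(W,g\cO)_q\longrightarrow H^1(W,\chi_0\cO)_q .
\end{equation}

\smallskip\noindent\textbf{Step 2: the first map in \eqref{eq:factor} is onto, with kernel $\Fil^1H^1(F)_q$.}
Let $V$ be the normalization of $X^\circ$ in $\widetilde M$. It has rational singularities \cite[\S3]{EV}, and the direct image of $\cO_V$ on $X^\circ$ is
\[
\bigoplus_{j=0}^{\nu-1}\tau^{-j}\,\cO\big(-\lceil jD/\nu\rceil\big).
\]
The group $\C^*$ acts on $V$ with finite stabilizers, and $V$ is projective over $\C^3\setminus0$. The quotient $Y=V/\C^*$ is a normal projective surface containing $F=\widetilde M/\C^*$. It has rational singularities by \cite{Bou}. Since $V\to Y$ is affine,
\[
H^1(Y,\cO)=H^1(V,\cO)_0=\bigoplus_{j=0}^{\nu-1}\tau^{-j}H^1\big(X^\circ,\cO(-\lceil jD/\nu\rceil)\big)_j .
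\]
The $j$-th summand is the $\zeta^j$-eigenspace of $\mu_\nu$.

Let $\widetilde Y\to Y$ be a $\mu_\nu$-equivariant resolution that is an isomorphism over $F$ and has simple normal crossing boundary. By \cite[3.2.13]{De}, the edge map $H^1(F)\to H^1(\widetilde Y,\cO)=H^1(Y,\cO)$ of the logarithmic de Rham complex is onto, with kernel $\Fil^1H^1(F)$.

It remains to see that on $H^1(F)_q$ this edge map equals $\tau^{-q}\rho_{X^\circ,B}$. Choose a resolution $\widetilde V\to V$ that maps to $\widetilde Y$ and in which $\widetilde M$ is the complement of a normal crossing divisor. The logarithmic complex of $\widetilde Y$ maps to that of $\widetilde V$ by pullback. The complex $K(B)$ maps to it by $\beta\mapsto\tau^{-q}\beta$. A class in $H^1(F)_q$ has the same image in $H^1(\widetilde M)$ by both routes. Hence it has the same image in $H^1(\widetilde V,\cO)=H^1(V,\cO)$.

\smallskip\noindent\textbf{Step 3: duality.}
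The pullback of $\Div(g)-\frac q\nu\Div(\chi)$ to $X$ has round-down $\Div_X(g)-B$. By the definition of $\cJ$ and local vanishing \cite[Theorem 9.4.1]{La},
\[
R\pi_*\,\omega_X(B)=g^{-1}\cJ\cdot\vol .
\]
The ideal $\cJ$ is trivial on $W$, where the divisor has smooth support and coefficients less than $1$. Grothendieck duality gives, equivariantly,
\[
R\pi_*\cO(-B)=R\Hom_A(\cJ,gA).
\]
Since $H^i_\fm(A)=0$ for $i<3$, the local cohomology of this complex at the origin vanishes in degrees less than $3$. Therefore
\[
H^1(X^\circ,\cO(-B))=\Ext^1_A(\cJ,gA)=\Ext^2_A(A/\cJ,gA).
\]

Put $\mathbf H=H^1(W,\cO)=H^2_\Sigma(A)$. We have $H^i_\Sigma(A)=0$ for $i<2$. So for every ideal $I$ that is trivial on $W$, restriction to $W$ identifies $\Ext^2_A(A/I,A)$ with the submodule of $\mathbf H$ killed by $I$. Thus the second map in \eqref{eq:factor} is the inclusion into $\mathbf H_{q-|g|}$ of the elements killed by $\cJ$. The third map is multiplication by $g/\chi_0$ on $\mathbf H$. The kernel of their composite is the part of $\mathbf H_{q-|g|}$ killed by $I_q$, which is $\Ext^2_A(A/I_q,A)_{q-|g|}$. Together with Steps 1 and 2, this proves the proposition.
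\end{proof}

\begin{proposition}\label{prop:sym}
If $\chi$ is square-free and $0<q<\nu$, then $\kappa_q=0$ and $\ell_q-e_q=e_{\nu-q}$.
\end{proposition}

\begin{proof}
Here $g_q=\chi_0$, so $I_q=A$ and $\kappa_q=0$.

The surface $Y_0=\operatorname{Proj}A[\tau]/(\tau^\nu-\chi)$ is normal, and $\widetilde Y$ maps birationally onto it. Its boundary curves $\{\tau=f_i=0\}$ are stable under $\mu_\nu$. Let $\vartheta$ be a logarithmic $1$-form on $\widetilde Y$ in a nontrivial eigenspace. Its residues along the strict transforms of these curves are constants fixed by $\mu_\nu$, so they vanish. The residue divisor of $\vartheta$ is therefore supported on curves contracted in $Y_0$. It has class zero in $H^2(\widetilde Y,\C)$, and the intersection form on the contracted curves is negative definite. So $\vartheta$ is holomorphic.

Hence $e_{\nu-q}=\dim H^0(\widetilde Y,\Lambda^1)_{\nu-q}$. By Hodge symmetry this equals $\dim H^1(\widetilde Y,\cO)_q=\ell_q-e_q$.
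\end{proof}

\begin{example}\label{ex:kappa}
Let $\Omega=x^4y(x+y)$ with weights $(1,1,1)$, and take $q=2$. Then $g_2=x^2y(x+y)$, and the $\mathbb Q$-divisor is $\frac23\Div(\chi_0)$. So $\cJ_2=I_2=(x,y)$. Since $\Ext^2_A(A/(x,y),A)=\C[z][2]$, we get $\kappa_2=1$. The corresponding ozone derivation is $\partial_z$. The terms $\kappa_q$ therefore cannot be omitted from $P(t)$.
\end{example}

\section{Poisson cohomology}\label{sec3}

\subsection{The third cohomology}
Let $\cK=\{\xi\in\Lambda^2\mid d\Omega\wedge\xi=0\}$. Both $d\cK$ and $d\Omega\wedge d\Lambda^1$ are $Z$-submodules of $\Lambda^3$.

\begin{proposition}\label{prop:tors}
For a homogeneous $\omega\in\Lambda^3$, the following are equivalent.
\begin{enumerate}
\item $\iota_E\omega|_F$ is exact.
\item $\chi\omega\in d\cK$.
\item $\chi\Omega\,\omega\in d\Omega\wedge d\Lambda^1$.
\item $\chi^j\omega\in d\cK$ for some $j\ge0$.
\item $\chi^j\omega\in d\Omega\wedge d\Lambda^1$ for some $j\geq0$.
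\end{enumerate}
\end{proposition}

\begin{proof}
(1)$\Rightarrow$(2),(3). Let $q=|\omega|$. The form $\iota_E\omega$ is basic, so it lies in $\nabla_q\Lambda^1_M$. By Lemma \ref{lem:log}(2), $\iota_E\omega=\nabla_q\beta$ with $\beta\in\mathcal L$. Wedging with $d\chi$ gives
\[
\nu\chi\omega=d\chi\wedge d\beta=-d(d\chi\wedge\beta).
\]
Since $d\chi\wedge\beta\in\cK$, this is (2). Multiplying by $m\Omega$ gives $n\chi\Omega\,\omega=d\Omega\wedge d(\chi\beta)$, which is (3).

Clearly (2)$\Rightarrow$(4) and (3)$\Rightarrow$(5). Also (5)$\Rightarrow$(4), because $d\Omega\wedge d\alpha=-d(d\Omega\wedge\alpha)$.

(4)$\Rightarrow$(1). Let $\chi^j\omega=d\xi$ with $\xi\in\cK$ homogeneous. Then $\nu\chi\xi=d\chi\wedge\iota_E\xi$, so $\xi|_F=0$. Now restrict $\chi^j\iota_E\omega=|\xi|\,\xi-d\iota_E\xi$ to $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
By \eqref{eq:complex}, $PH^3=\Lambda^3/d\Omega\wedge d\Lambda^1$. Proposition \ref{prop:tors} shows that its torsion is killed by $\chi\Omega$. It also shows that $\omega\mapsto[\iota_E\omega|_F]$ embeds the form degree $q$ part of the quotient in $H^2(F)_q$, with $\chi$ acting as the identity. This embedding is onto for $q\gg0$. Indeed, a basic $2$-form $\sigma$ on $M$ equals $\iota_E(d\chi\wedge\sigma/\nu\chi)$, and multiplication by a power of $\chi$ clears the poles. The description of the quotient follows.
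\end{proof}

\begin{proof}[Proof of Corollary \ref{corE}]
Let the weights be $(1,1,1)$ and let $\Omega=\chi$ be square-free. If the curve is a union of concurrent lines, \cite{Sa1} applies. Otherwise we use \cite[Theorem 2]{DS}. Let $\mathcal T$ be the torsion of $\Lambda^3/d\cK$, filtered by the kernels of the powers $\Omega^i$. That theorem identifies the image of the differential $d_j$, for $j\geq2$, with the $(j-1)$-st graded piece of $\mathcal T/\Omega\mathcal T$. By (4)$\Rightarrow$(2) in Proposition \ref{prop:tors}, $\Omega\mathcal T=0$. So $d_j=0$ for $j\ge3$.
\end{proof}

\subsection{Derivations that are not ozone}

\begin{lemma}\label{lem:eps}
The $Z$-module $Pd/Od$ is zero if $\varepsilon=\infty$. Otherwise it is free on one generator of degree $\varepsilon\nu$.
\end{lemma}

\begin{proof}
A derivation $\eta$ is Poisson if and only if $d(\eta(\Omega))=\divv(\eta)\,d\Omega$. So $\eta\mapsto\eta(\Omega)$ embeds $Pd/Od$ in $Z$ as a graded ideal.

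If $\Omega\notin\fm^2$, then $\Omega=\chi$ belongs to a graded coordinate system. The derivation $\partial/\partial\Omega$ is then Poisson, has degree $-\nu$, and generates $Pd/Od$.

Suppose $\Omega\in\fm^2$. If $\eta$ is Poisson with $\eta(\Omega)=\chi^i$, then $i\ge1$ and $i\chi^{i-1}=m\divv(\eta)\chi^{m-1}$. So $i=m+j$ with $j\ge0$. A derivation with $\eta(\Omega)=\chi^j\Omega$ is Poisson exactly when $\divv(\eta)=(1+j/m)\chi^j$. Write $\eta=\chi^jE/n+\xi$, so that $\xi\in\cK$. Since $\divv(\chi^jE)=(s+j\nu)\chi^j$, the condition becomes
\[
\divv(\xi)=\frac wn\,\chi^j .
\]
If $w=0$, we may take $j=0$ and $\xi=0$. If $w\ne0$, there is a solution exactly when $\chi^j\vol\in d\cK$. For $j=0$ this is the condition in the definition of $\varepsilon=0$. By Proposition \ref{prop:tors}, a solution exists for some $j$ if and only if one exists for $j=1$, and this holds if and only if $\iota_E\vol|_F$ is exact.
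\end{proof}

\subsection{Hilbert series}

\begin{proof}[Proof of Theorem \ref{thmA}]
The center is given by Lemma \ref{lem:center}.

(1) By Proposition \ref{prop:oz}, $Od/Hd$ contains $T$, and $T$ is killed by $\Omega$. The quotient is $\bigoplus_{q\geq1}P_q$, on which $\chi$ acts by the inclusions $P_q\subseteq P_{q+\nu}$. This module is free, with $\dim P_q-\dim P_{q-\nu}$ generators in form degree $q$, where $P_q=0$ for $q\le0$. By Propositions \ref{prop:oz}(2) and \ref{prop:hodge}, these numbers are the coefficients of $P(t)$. Since $\Omega A\cap\chi Z=\Omega Z$,
\[
t^sh_T(t)=(t^{\nu_0}-t^n)h_A(t)-\frac{t^\nu-t^n}{1-t^\nu}.
\]
Adding the free part gives $U(t)$.

(2) This follows from Lemma \ref{lem:eps}.

(3) Only $PH^2$ and $PH^3$ remain. We compute in form degrees. The Hilbert series of $Hd$ is $S_0=t^n(h_A-h_Z)$. Those of $Od$ and $Pd$ are $S_0+t^sU$ and $S_0+t^sh_{PH^1}$. That of $d\Lambda^1$ is $h_{\Lambda^2}-t^sh_A$.

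The image of $\delta^2$ is isomorphic to $d\Lambda^1/Od$, shifted by $n$. The kernel of $\delta^2$ is an extension of $Od$ by $dA$. The image of $\delta^1$ is isomorphic to $\Lambda^2/Pd$, shifted by $w$. Hence
\begin{align*}
t^{2s}h_{PH^3}&=t^sh_A-t^n\big(h_{\Lambda^2}-t^sh_A-S_0-t^sU\big),\\
t^{s}h_{PH^2}&=S_0+t^sU+h_A-1-t^w\big(h_{\Lambda^2}-S_0-t^sh_{PH^1}\big).
\end{align*}
Expanding the numerator of $J$, and using $h_{\Lambda^2}=(t^{a+b}+t^{a+c}+t^{b+c})h_A$, gives
\[
\frac{J}{1-t^n}=(1+t^n+t^{n+w})h_A-t^wh_{\Lambda^2}-\frac{t^{n+w}}{1-t^n}.
\]
Substituting this identity yields the two stated formulas.

(4) Here $\Omega=\chi=\chi_0$. Apply Proposition \ref{prop:sym}.
\end{proof}

For $w=0$, the rigidity of \cite{TWZ} satisfies $rgt(A_\Omega)=-\dim Od_0$, where $Od_0$ is the space of ozone derivations of degree zero \cite[Lemma 4.1(3)]{HTWZ}. No nonzero Hamiltonian derivation has degree zero. So the coefficient of $t^0$ in $U(t)$ gives the following refinement of \cite[Theorem 0.4]{HTWZ}.

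\begin{corollary}\label{cor:rgt}
If $w=0$, then $rgt(A_\Omega)=2-r-\dim A_{n-\nu_0}$. In particular, $rgt(A_\Omega)=1-r$ when $\Omega$ is square-free.
\end{corollary}

\section{$H$-ozone Poisson algebras}\label{sec4}

\begin{proof}[Proof of Theorem \ref{thmB}]
(1)$\Rightarrow$(2) is trivial.

(2)$\Rightarrow$(3). The modular derivation is ozone of degree $w$. A Hamiltonian derivation of degree $w$ comes from a constant and so is zero. Thus $A$ is unimodular, and $A=A_\Omega$ with $\Omega$ homogeneous of degree $n>0$.

We claim that $\Omega$ is square-free. If $\chi$ is not square-free, then $\chi_0$ gives a nonzero element of $T$ of degree $\nu_0-s<w$. If $\chi$ is square-free and $m\ge2$, choose $u\in\{x,y\}$ not divisible by $\chi$. Then $\chi u$ gives a nonzero element of $T$. Since $|u|\le b<s/2$, its degree is
\[
\nu+|u|-s<\frac n2-\frac s2\le\max(w,0).
\]
Both cases contradict (2), which proves the claim.

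Now Theorem \ref{thmA}(4) applies, and (2) forces $r=1$ and $e_q=0$ for all $0<q<n$. So $Od/Hd=0$, and $H^1(F)=0$ by Theorem \ref{thmA}(1).

(3)$\Rightarrow$(1),(5),(6). In this case $U=R=0$. Apply Theorem \ref{thmA}.

(1)$\Leftrightarrow$(4). We have seen that (1) implies unimodularity. Apply \eqref{eq:uph}.

(5) or (6)$\Rightarrow$(1). By Theorem \ref{thmA}(3), either $R+t^wU=0$ or $R+U=0$. The coefficients of $R$ are bounded. If $m\ge2$, those of $h_T$ are unbounded, because $A/(\Omega/\chi_0)$ has Krull dimension two. So $m=1$. Then $R=0$, and therefore $U=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
We use a classical alternative. Either the general fibre is connected and $Z=\C[\Omega]$, or $\Omega=u(\chi)$ for polynomials $u\in\C[t]$ and $\chi\in A$ with $\deg u\ge2$.

In the second case, $Hd=u'(\chi)\,dA\wedge d\chi$, while $dA\wedge d\chi\subseteq Od$. A nonzero element of $dA\wedge d\chi$ that is divisible by the least possible power of $u'(\chi)$ is not Hamiltonian. So we may assume that we are in the first case.

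By \eqref{eq:uph}, $A_\Omega$ is $H$-ozone if and only if the $\C[\Omega]$-module
\[
Q=\{\alpha\in\Lambda^1\mid d\alpha\wedge d\Omega=0\}/(dA+A\,d\Omega)
\]
is zero. The generic fibre is smooth over $\C(\Omega)$, and $Q\otimes\C(\Omega)$ is its first algebraic de Rham cohomology. The dimension of this space is the first Betti number of a general fibre. It remains to show that $Q$ is torsion-free when this number is zero.

First, $\Omega-\lambda$ is irreducible for every $\lambda\in\C$. Otherwise it has a nonconstant factor $g$ of smaller total degree. On a general fibre, $g$ is a unit and $dg/g$ is exact, so $g$ is constant there. Then $g\in Z=\C[\Omega]$, which is impossible by degree.

Now suppose $(\Omega-\lambda)\alpha=dg+g'\,d\Omega$ with $g,g'\in A$. Then $dg$ vanishes on the smooth locus of the integral surface $\Omega=\lambda$. So $g$ is a constant plus $(\Omega-\lambda)g_1$ for some $g_1\in A$, and
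\[
(\Omega-\lambda)(\alpha-dg_1)=(g'+g_1)\,d\Omega .
\]
Since $d\Omega$ is nonzero at the generic point of that surface, $\Omega-\lambda$ divides $g'+g_1$. Hence $\alpha\in dA+A\,d\Omega$.
\end{proof}

\begin{example}\label{ex:zar}
Take weights $(1,1,1)$ and $\Omega=G_2^3+G_3^2$, with $G_2$ and $G_3$ general forms of degrees $2$ and $3$. This sextic is irreducible and balanced, and has six cusps on a conic. Its Alexander polynomial is $t^2-t+1$ \cite{Li}. The ozone derivation $dG_2\wedge dG_3$ has form degree $5$, so $P(t)=t^5+t^7$ and $A_\Omega$ is not $H$-ozone. Zariski's sextics with six cusps not on a conic have trivial Alexander polynomial, so their algebras are $H$-ozone. Thus the criterion ``irreducible and balanced'' does not extend to all degrees. In fact no criterion depending only on the degree and the local singularities of the curve does.
\end{example}

\section{$K_1$-sealedness and types of singularity}\label{sec5}

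Following \cite[Definition 5.2]{HTWZ}, $\Omega$ is \emph{$K_1$-sealed} if every $\xi\in\cK$ with $d\xi\in d\Omega\wedge\Lambda^2$ lies in $d\Omega\wedge\Lambda^1$. If $\Omega$ is $K_1$-sealed, then $A_\Omega$ is $H$-ozone \cite[Lemma 5.11]{HTWZ}.

\begin{lemma}\label{lem:slice}
Assume Hypothesis \ref{hyp} with $w=0$ and $\Omega$ irreducible. Near any critical point $o\ne0$ of $\Omega$ there are analytic coordinates $(u,v,\theta)$ in which
\[
\Omega=G(u,v),\qquad E=\partial_\theta+nE_0,\qquad E_0=\lambda_1u\partial_u+\lambda_2v\partial_v .
\]
Here $\lambda_1,\lambda_2>0$, and $G$ is a square-free polynomial with $E_0(G)=G$.
\end{lemma}

\begin{proof}
It suffices to find coordinates $(u',v')$ on a slice transverse to $E$ in which $\Omega$ restricts to such a $G$. Indeed, extend $u'$ and $v'$ to be constant along $E$, let $\theta$ be the time of the flow, and put $u=e^{n\lambda_1\theta}u'$ and $v=e^{n\lambda_2\theta}v'$.

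If $\Omega$ has multiplicity two at $o$, the slice has a singularity of type $A_k$ and we are done. This covers $a=b=c$. In all other cases $n<3c$, so $\Omega$ has degree at most two in $z$. The coefficient of $z^2$ has degree $a+b-c\le a$. If it is a nonzero constant, all multiplicities are at most two. If it is nonconstant, then $a<b=c$. Then $x$ divides every monomial of degree $a+2b$, which contradicts irreducibility.

So we may assume $\Omega=zg+g'$, where $g,g'\in\C[x,y]$ and $|g|=a+b$. By irreducibility, all critical points lie on the $z$-axis. If $g=0$, the slices $z=\text{constant}$ have the required form. If $g$ has a quadratic term, the multiplicity at $o$ is two, since $|g'|>2b$.

In the remaining case, after scaling, $g=x^l$ with $l=1+b/a\geq3$. Since $x\nmid g'$, we may write $g'\equiv y^N+\gamma x^{l-1}y^{N-1}$ modulo $x^l$, with $\gamma\in\C$. Graded substitutions in $y$ and $z$ bring $\Omega$ to $x^lz+y^N$. Again the slices $z=\text{constant}$ have the required form.
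\end{proof}

\begin{proof}[Proof of Theorem \ref{thmF}]
(1) Assume that $A_\Omega$ is $H$-ozone, so that $\Omega$ is irreducible. Let $\xi\in\cK$ have degree $q$, and suppose $d\xi=d\Omega\wedge\xi_1$ with $\xi_1$ of degree $q-n$.

\smallskip\noindent\textbf{Case 1: $q<2n$.}
The $3$-form $d\xi_1$ has degree less than $n=s$, so it is zero. Write $\xi_1=d\alpha$. Then $\xi+d\Omega\wedge\alpha$ is ozone, hence Hamiltonian. So $\xi\in d\Omega\wedge\Lambda^1$.

\smallskip\noindent\textbf{Case 2: $q\ge2n$.}
The partial derivatives of $\Omega$ are coprime. So $0\to A\to\Lambda^1\to\Lambda^2$, with maps $d\Omega\wedge$, is a free resolution of $\Lambda^2/d\Omega\wedge\Lambda^1$. This module therefore has positive depth. It suffices to show that the class of $\xi$ in it vanishes analytically near each point $o\ne0$. This is clear if $d\Omega\neq0$ at $o$.

At a critical point we use Lemma \ref{lem:slice} and argue as in \cite[Theorem 5.3]{DS}. The sequence $G_u,G_v$ is regular. So modulo $d\Omega\wedge\Lambda^1$, the cycle $\xi$ equals $\phi\,du\wedge dv$ for a unique
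\[
\phi\in\C\{u,v,\theta\}/(G_u,G_v).
\]
The condition on $d\xi$ says that $\partial_\theta\phi=0$. Then $L_E\xi=q\xi$ gives
\[
L_{E_0}(\phi\,du\wedge dv)=\frac qn\,\phi\,du\wedge dv .
\]
The largest eigenvalue of $L_{E_0}$ on the Milnor algebra times $du\wedge dv$ is attained on the Hessian, and equals $2-\lambda_1-\lambda_2<2$. Since $q/n\ge2$, we get $\phi=0$.

\smallskip
(2) By Theorem \ref{thmD}, the number of generators in question is $\dim H^2(F)_0$. Put $\mathbb P=\mathbb P(a,b,c)$. Then $F/\mu_n=\mathbb P\setminus C$, and $\mathbb P$ is a rational homology manifold with the Betti numbers of $\mathbb P^2$. So $H^2(F)_0$ is dual to $H^2_c(\mathbb P\setminus C)$. This last group is $H^1(C)$, because $H^1(\mathbb P)=0$ and $H^2(\mathbb P)\to H^2(C)$ is injective.
\end{proof}

The final example shows that the exponent in Theorem \ref{thmD} is optimal, that $\varepsilon=1$ occurs, and that Theorem \ref{thmF}(1) fails without the assumption $w=0$. Quintics of this kind appear in M.~Saito's work on Bernstein--Sato polynomials \cite{Sa2}.

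\begin{example}\label{ex:quintic}
Let $\Omega=x^5+x^3y^2+y^4z$ with weights $(1,1,1)$. It is irreducible. The part of $F$ where $y\ne0$ is $\C\times\C^*$, and its complement consists of five disjoint lines. The form $dy/y$ has nonzero residues along them. By the Gysin sequence, $H^1(F)=0$, and $H^2(F)$ is spanned by the classes of the lines. In particular $A_\Omega$ is $H$-ozone.

The involution $y\mapsto-y$ preserves each line, so it acts trivially on $H^2(F)$. It changes the sign of $\iota_E\vol|_F$. So this form is exact.

No nonzero derivation of degree zero kills $\Omega$. To see this, suppose that linear forms $L_1,L_2,L_3$ satisfy
\[
L_1(5x^4+3x^2y^2)+L_2(2x^3y+4y^3z)+L_3y^4=0 .
\]
Reduction modulo $y$ gives $L_1=\gamma y$. Reduction modulo $y^2$ then gives $L_2=-\frac52\gamma x+\gamma'y$. The coefficients of $x^2y^3$ and $x^3y^2$ force $\gamma=\gamma'=0$, and then $L_3=0$. Hence $\varepsilon=1$, and $PH^1(A)$ is free on one generator of degree $5$.

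By Proposition \ref{prop:tors}, $\Omega^2\vol$ is zero in $PH^3(A)$. However, $\Omega\,\vol$ is not. If $\Omega\,\vol=d\Omega\wedge d\alpha$ with $\alpha$ homogeneous, then $\iota_E\vol-5\,d\alpha$ would be a derivation of degree zero and divergence $3$ that kills $\Omega$.

Finally, Proposition \ref{prop:tors} gives $\xi\in\cK$ with $d\xi=\Omega\,\vol\in d\Omega\wedge\Lambda^2$. If $\xi=d\Omega\wedge\alpha$, then $\Omega\,\vol=-d\Omega\wedge d\alpha$, which we have just excluded. So $\Omega$ is not $K_1$-sealed.
\end{example}

\begin{thebibliography}{HTWZ}

\bibitem[BaS]{BaS} D. Barlet and M. Saito, \emph{Brieskorn modules and Gauss--Manin systems for non-isolated hypersurface singularities}, J. London Math. Soc. (2) \textbf{76} (2007), 211--224.

\bibitem[BP]{BP} R. Berger and A. Pichereau, \emph{Calabi--Yau algebras viewed as deformations of Poisson algebras}, arXiv:1107.4472.

\bibitem[Bo]{Bo} P. Bonnet, \emph{Relative exactness modulo a polynomial map and algebraic $(\C^p,+)$-actions}, arXiv:math/0602223.

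\bibitem[Bou]{Bou} J.-F. Boutot, \emph{Singularit\'es rationnelles et quotients par les groupes r\'eductifs}, Invent. Math. \textbf{88} (1987), 65--68.

\bibitem[De]{De} P. Deligne, \emph{Th\'eorie de Hodge, II}, Publ. Math. IH\'ES \textbf{40} (1971), 5--57.

\bibitem[DS]{DS} A. Dimca and M. Saito, \emph{Koszul complexes and spectra of projective hypersurfaces with isolated singularities}, arXiv:1212.1081.

\bibitem[DSt1]{DSt1} A. Dimca and G. Sticlaru, \emph{Computing the monodromy and pole order filtration on Milnor fiber cohomology of plane curves}, arXiv:1609.06818.

\bibitem[DSt2]{DSt2} A. Dimca and G. Sticlaru, \emph{Computing Milnor fiber monodromy for some projective hypersurfaces}, arXiv:1703.07146.

\bibitem[Es]{Es} H. Esnault, \emph{Fibre de Milnor d'un c\^one sur une courbe plane singuli\`ere}, Invent. Math. \textbf{68} (1982), 477--496.

\bibitem[EV]{EV} H. Esnault and E. Viehweg, \emph{Lectures on vanishing theorems}, DMV Seminar 20, Birkh\"auser, 1992.

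\bibitem[HTWZ]{HTWZ} H. Huang, X. Tang, X. Wang and J. J. Zhang, \emph{Weighted Poisson polynomial rings in dimension three}, J. Noncommut. Geom. \textbf{20} (2026), 787--844. Statement numbers refer to the arXiv version.

\bibitem[La]{La} R. Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.

\bibitem[Li]{Li} A. Libgober, \emph{Alexander polynomial of plane algebraic curves and cyclic multiple planes}, Duke Math. J. \textbf{49} (1982), 833--851.

\bibitem[Pi]{Pi} A. Pichereau, \emph{Poisson (co)homology and isolated singularities}, J. Algebra \textbf{299} (2006), 747--777.

\bibitem[Sa1]{Sa1} M. Saito, \emph{Bernstein--Sato polynomials for projective hypersurfaces with weighted homogeneous isolated singularities}, arXiv:1609.04801.

\bibitem[Sa2]{Sa2} M. Saito, \emph{Hilbert series of graded Milnor algebras and roots of Bernstein--Sato polynomials}, arXiv:1509.06288.

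\bibitem[TWZ]{TWZ} X. Tang, X. Wang and J. J. Zhang, \emph{Twists of graded Poisson algebras and related properties}, J. Geom. Phys. \textbf{207} (2025); arXiv:2206.05639.

\bibitem[VdB]{VdB} M. Van den Bergh, \emph{Noncommutative homology of some three-dimensional quantum spaces}, $K$-Theory \textbf{8} (1994), 213--230.

\end{thebibliography}

\end{document}
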